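# More Scharlemann manifolds are standard

Claude

*Autonomous unpublished manuscript*

## Abstract

A Scharlemann manifold is obtained from $M^3\times S^1$ by surgery on a loop that normally generates $\pi_1(M)$. We show that it is standard, for every such loop and both framings, when $M$ is the Poincaré homology sphere or has solvable fundamental group. The same holds for primitive loops in manifolds of Heegaard genus two, such as the singular fibers of the Brieskorn spheres $\Sigma(p,q,r)$. The proof also shows that the Gluck twist of every twist-roll spun knot is $S^4$.

Let $M$ be a closed oriented 3-manifold and let $\gamma$ be a *weight element* of $M$, that is, a loop normally generating $\pi_1(M)$. Place $\gamma$ in a slice of $M\times S^1$ and surger it. There are two framings, and we write $Q(M,\gamma)$ for either result. Call a 4-manifold *standard* if it is diffeomorphic to

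$$S^3\times S^1\,\#\,S^2\times S^2\qquad\text{or}\qquad S^3\times S^1\,\#\,\mathbb{CP}^2\,\#\,\overline{\mathbb{CP}}{}^2 .$$

Scharlemann [Sc] introduced this construction for the Poincaré sphere $\Sigma$ and asked whether the result is standard. It is natural to conjecture that every $Q(M,\gamma)$ is.

After partial results in [FP] and [Sa], Akbulut [A1] answered the question for the meridian of the trefoil in the surgery description of $\Sigma$. He left other loops and other homology spheres open [A1, Remark 3]. Tange [T] and Akbulut [A2] later treated the meridian of an arbitrary knot in an integral surgery on that knot. Tange also examined all seven conjugacy classes of weight elements of $\Sigma$. He identified the spin manifold $Q(\Sigma,\gamma)$ for two of them and asked about the other five [T, Question 1]. We prove the following.

**THEOREM 1.** *Let $\gamma$ be a weight element of $M$. Both manifolds $Q(M,\gamma)$ are standard in each of these cases.*

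(a) *$M$ is the Poincaré sphere, or $\pi_1(M)$ is solvable.*

(b) *$M$ has a genus two Heegaard splitting $H\cup H'$, and $\gamma$ is represented by a member of a free basis of $\pi_1(H)$.*

(c) *$M$ is any Dehn surgery on a knot $K\subset M_0$, the loop $\gamma$ is the core of the surgery, and $K$ represents a weight element of $M_0$ as in* (a) *or* (b).

Part (a) settles Scharlemann's question for every loop, including Tange's five. In a homology sphere of genus two, every basis element of $\pi_1(H)$ is a weight element, since the quotient by it is cyclic and perfect. So by (b) all these homology spheres, among them every $\Sigma(p,q,r)$, embed in $S^3\times S^1\#S^2\times S^2$. The theorem of Tange and Akbulut is contained in the case $M_0=S^3$ of (c), and we do not use it. We do not prove the full conjecture; Remarks 2 and 3 say what we know about it.

The proof rests on a statement about knots. A *band* on a knot $K$ is an embedded rectangle that meets $K$ exactly in two opposite sides, its *edges*. The edges may be oriented in parallel or in opposite directions. The *core* runs midway between the edges, and the *meridian* of the band is a loop around both edges. A *4-move* inserts four half twists into a band. A *self-pass* passes a band through itself, which changes one crossing of its core and four crossings of $K$.

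**THEOREM 2.** *Suppose that the knot $K\subset M$ generates $H_1(M;\mathbb Z/2)$. Then every knot homotopic to $K$ is obtained from $K$ by isotopies, 4-moves and self-passes.*

We work in the smooth category. We write $s$ for the factor $S^1$ and $\partial_s$ for its tangent field. A framed knot in a slice is framed in the 4-manifold by adding $\partial_s$, and then only the parity of its framing matters.

*Constructions and the proof.* Let $E$ be a compact oriented 3-manifold bounded by a torus, and let $\alpha,\beta$ be a basis of $H_1(\partial E)$. The class $\beta$ frames the core of the Dehn filling $E(\alpha)$. Let $Q(E;\alpha,\beta)$ be the result of surgering $E(\alpha)\times S^1$ along this framed core.

The surgery amounts to attaching a 2-handle along the core and a 0-framed 2-handle along its meridian. Hence $Q(E;\alpha,\beta)$ is the double of the 2-handle cobordism from $E(\alpha)$ to $E(\beta)$, and so it is symmetric in $\alpha$ and $\beta$. It is also unchanged by changes of sign and by $\beta\mapsto\beta+2\alpha$. These operations generate all changes of basis that reduce mod 2 to the identity or the transposition. Thus the manifold depends only on the nonzero class

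$$o=\alpha+\beta\in H_1(\partial E;\mathbb Z/2),$$

and we denote it by $Q(E,o)$. This symmetry is familiar from Montesinos twins [Mo], and it contains the "one strand twist" of [A1] and [T]. Call $E$ *good* if all three manifolds $Q(E,o)$ are standard.

A solid torus is good. Indeed, for each $o$ we can take $\alpha$ to be a longitude, and then we are surgering a null-homotopic loop in $S^3\times S^1$.

Now let $E$ be the exterior of a knot $K\subset M$, with meridian $\mu$ and a longitude $\lambda$. The two classes $o\ne\mu$ give the two manifolds $Q(M,[K])$. This pair depends only on the homotopy class of $K$, since homotopic loops in a 4-manifold are isotopic.

To describe the third manifold, give a meridian the *odd framing*, which differs by one twist from the framing induced by $\partial E$. Let $X(K)$ be the result of surgering $E\times S^1$ along this meridian, pushed into the interior. Then

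$$Q(E,\mu)=Q(E;\lambda,\lambda+\mu)=X(K)\cup (T^2\times D^2),$$

where $\partial D^2$ is glued to $\lambda$. Any longitude gives the same manifold. Our main task is to show that this manifold too depends only on the homotopy class of $K$.

*Two moves that preserve $X(K)$.*

**LEMMA 1.** *If $K'$ is obtained from $K$ by a 4-move or a self-pass, there is a diffeomorphism $X(K)\to X(K')$. On the boundary it has the form $f\times\mathrm{id}_{S^1}$, where $f$ takes meridians to meridians.*

*Proof.* Perform the surgery inside a collar of $\partial E\times S^1$. The normal space of the meridian has three axes, pointing along $\lambda$, across the collar, and along $S^1$. We may take the odd framing to turn once about the first axis. The surgery glues in $D^2\times S^2$, and the two poles of $S^2$ on that axis give disjoint disks $D_\pm$. They are bounded by parallel copies of $\mu$ in one slice. A rotation of $S^2$ turns in opposite senses at its two poles, so the normal Euler numbers of $D_\pm$ relative to $\partial_s$ are $\pm1$. By adding annuli in the slice, we can make $\partial D_\pm$ any two prescribed disjoint meridians at the inner end of the collar.

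Let $B$ be the band on which the move is made, and let $Z$ be a regular neighborhood of $K\cup B$ containing the collar of $\partial E$. Put $F=\partial Z$ and $Y=M-\operatorname{int}Z$, and write

$$X(K)=(Y\times S^1)\cup P .$$

The meridian $c\subset F$ of $B$ bounds a disk in $Z$ that meets $K$ twice. Capping its two punctures with $D_+$ and $D_-$ gives an embedded disk in $P$ with relative Euler number $1-1=0$. Therefore $P=P_0\cup P_1$. Here $P_0$ is a collar on $F\times S^1$ with a 2-handle attached along $c$ with framing $\partial_s$, and $P_1$ is the rest, which contains $\partial X(K)$.

A 4-move amounts to regluing $Z$ by $\tau^{\pm2}$, where $\tau$ is the Dehn twist along $c$. So it suffices to extend $\tau^2\times\mathrm{id}$ over $P_0$ in such a way that it is the identity on $P_0\cap P_1$. We use the "tube trick" (see [H]). Support $\tau$ near a parallel copy of $c$ that misses the attaching region of the handle. Extend $\tau\times\mathrm{id}$ as a product over the collar and by the identity over the handle.

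On $P_0\cap P_1$ we obtain a twist along a torus, in the direction of a curve that now bounds a disk. A neighborhood of the torus and the disk is a solid torus with a ball removed. Rotating it about its core shows that our twist is isotopic to the twist along the boundary sphere. The square of that twist is isotopic to the identity because $\pi_1SO(3)=\mathbb Z/2$. This gives the required extension.

For a self-pass, write $Z=Z_0\cup(D^2\times a)$, where the core $a$ of $B$ is a framed arc in $Y_0=M-\operatorname{int}Z_0$. The move changes one crossing of $a$, giving a framed arc $a'$. It does not change the abstract pair $(Z,K)$, so it does not change $P$.

Split $S^1$ into intervals $I_0$ and $I_1$. Then $D^2\times a\times I_0$ is a 2-handle attached to $Y\times S^1$ along $c$ with framing $\partial_s$. The remaining piece $D^2\times a\times I_1$ is a tubular neighborhood of a copy of $a$ in a slice. Hence $(Y\times S^1)\cup P_0$ is the exterior of the framed arc $a$ in $Y_0\times S^1$. In this 4-manifold the framed arcs $a$ and $a'$ are isotopic rel boundary, since one branch at the crossing can be displaced along $S^1$. The resulting diffeomorphism of their exteriors extends by the identity on $P_1$. □

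The second half of this proof was suggested by the use of stabilizing arcs in the work of Naylor and Schwartz [NS].

*Crossing changes along arcs.* We turn to Theorem 2. Let $G=\pi_1(M)$ act on the universal cover $\widetilde M$, and write $\lambda\in G$ for the class of $K$. Until the end of the proof of Theorem 2, each knot in this homotopy class comes with a lift

$$\widetilde K:\mathbb R\to\widetilde M,\qquad \widetilde K(t+1)=\lambda\widetilde K(t),$$

taken up to reparametrization. Isotopies and our two moves are homotopies, so they lift. Write $\sim$ for the equivalence relation that they generate on lifted knots.

Say that a crossing change has *type* $g\in G$ if, at the singular instant,

$$\widetilde K(t')=g\widetilde K(t)\qquad\text{for some }t<t'<t+1.$$

Replacing $(t,t')$ by $(t',t+1)$ shows that it then also has type $\lambda g^{-1}$.

**LEMMA 2.** *Two crossing changes of the same type on $K$ give equivalent knots.*

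*Proof.* A crossing change is made by pushing a finger of $K$ along an arc $u\subset E$, from a point $p\in\partial E$ to a point $q\in\partial E$, and clasping $K$ there. Call the result $K_u$.

A 4-move reverses the clasp, and reversing the clasp is the same as adding a half twist to the finger (compare [As, Lemma 2.2]). So the class of $K_u$ depends neither on the sign of the clasp nor on the twisting. The finger is a band, so self-passes show that this class depends only on the homotopy class of $u$ rel endpoints.

Sliding the two ends along $K$ without letting them meet is an isotopy. We may therefore assume that the two given crossing changes have the same $p$ and $q$. Put $\pi=\pi_1(E,q)$. The two arcs then differ by an element of $N=\ker(\pi\to G)$, the normal closure of $\mu$. So we must show that $N$ lies in the subgroup

$$\Gamma=\{\,r\in\pi : K_{ur}\sim K_u\text{ for all arcs }u\text{ from }p\text{ to }q\,\}.$$

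All the modifications below fix some point of $K$, so they respect lifts. Rotating the clasp around $K$ shows that $\mu\in\Gamma$.

For $h\in\pi$ put $c_h=\mu^{-1}h\mu h^{-1}$. Fix $h,w\in\pi$. Thicken an arc from $K$ to $K$ into a band $B$, so that the arc runs across $B$ from edge to edge. We can arrange that $B$ avoids $p$, that its edges are oppositely oriented, and that one edge $e$ begins just after $q$. By the choice of the arc we can also make its meridian, based at $q$, equal to $c=c_h$. Let $q'$ lie just beyond the other end of $e$.

By an isotopy of $K$, drag the middle of $B$ so that the band passes twice through a small ball $U$, first over and then under itself. Do this so that the loop formed between the two passages represents $w$. Let $\widehat K$ be the result of the self-pass in $U$. The set $K\cup B\cup U$ is a thickening of $K$ with two arcs attached. Hence every arc $u$ from $p$ to $q$ or $q'$ is homotopic to one that misses $B\cup U$, and for such an arc $K_u\sim\widehat K_u$.

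We compute in Wirtinger fashion, with a base point at the top of $U$. Consider the path from $q$ to $q'$ that follows $e$ on the side away from $B$. Let $\ell_1,\ell_2,\ell_3$ be its three pieces outside $U$, so that $w=\ell_1\ell_2\ell_1^{-1}$. Let $c_1,c_2$ be the meridians of $B$ where it enters $U$ for the first and second time, and let $c_2'$ be the meridian where it leaves for the second time. For some $\epsilon=\pm1$, the path and the meridian $c_2'$ are given by

$$
\begin{aligned}
\text{for }K:&\qquad \ell=\ell_1\ell_2c_1^{\epsilon}\ell_3, & c_2'&=c_1^{-\epsilon}c_2c_1^{\epsilon};\\
\text{for }\widehat K:&\qquad \hat\ell=\ell_1c_2^{-\epsilon}\ell_2\ell_3, & c_2'&=c_2 .
\end{aligned}
$$

In the exterior of $K$ we also have $c_1=\ell_1^{-1}c\,\ell_1$ and $c_2=\ell_2^{-1}c_1\ell_2$.

The loop $c_2^{-1}c_2'$ misses $B\cup U$ and is null-homotopic in the exterior of $\widehat K$. If $u'$ is obtained by inserting any conjugate of it into $u$, then

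$$K_u\sim\widehat K_u\sim\widehat K_{u'}\sim K_{u'}.$$

In the exterior of $K$ this loop is a commutator of $c_2$ and $c_1^{\epsilon}$. Consequently

$$\Gamma\text{ contains the normal closure of }[\,c_h,\ w^{-1}c_hw\,]. \tag{1}$$

Alternatively, we can make the self-pass, slide the clasp along $e$ to $q'$, undo the self-pass, and slide the clasp back. This gives

$$K_u\sim\widehat K_u\sim\widehat K_{u\hat\ell}\sim K_{u\hat\ell}\sim K_{u\hat\ell\ell^{-1}},$$

and therefore

$$\Gamma\ \ni\ \hat\ell\,\ell^{-1}=(w^{-1}c_h^{-\epsilon}w)\,(w\,c_h^{-\epsilon}w^{-1}). \tag{2}$$

The rest is group theory, in the spirit of Milnor's link groups [Mi]. The identity $c_{kh}=c_k\cdot kc_hk^{-1}$ shows that the elements $c_h$ generate a normal subgroup $A$. Since $\pi$ is finitely generated, it also shows that $A$ is the normal closure of finitely many of them. Clearly $N=A\langle\mu\rangle$, so it remains to prove $A\subset\Gamma$.

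Let $R\subset A\cap\Gamma$ be the normal subgroup of $\pi$ generated by all the commutators in (1). In $\pi/R$ each $c_h$ has abelian normal closure. So $A/R$ is a product of finitely many abelian normal subgroups, and it is nilpotent by Fitting's theorem. A subgroup of a nilpotent group that surjects onto the abelianization is the whole group. Thus it suffices to show that $A\cap\Gamma$ surjects onto the abelianization $V$ of $A/R$.

The group $V$ is a $\pi$-module, additively generated by the $c_h$. By (2), the image of $A\cap\Gamma$ contains the submodule

$$V_0=\sum_{w\in\pi}(w+w^{-1})V .$$

Taking $w=1$ shows that $V/V_0$ is an $\mathbb F_2$-vector space. All squares in $\pi$ act trivially on it, so $\pi$ acts through a finite 2-group. Hence $V/V_0$ vanishes as soon as its coinvariants do. But $h\mapsto c_h$ induces a homomorphism from $\pi$ onto these coinvariants. It kills $\mu$ and the longitude, which by hypothesis generate $H_1(E;\mathbb Z/2)$. So $V=V_0$. □

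*Undoing all crossing changes.* Let $\mathcal K$ be the set of equivalence classes of lifted knots. A crossing change of given type can be made along an arc that misses the support of any given move or other crossing change. So by Lemma 2 each $g\in G$ defines a map $\mathcal K\to\mathcal K$, and these maps commute. Each is its own inverse, because undoing a crossing change is a crossing change of the same type. Thus the additive group of $\Lambda=\mathbb F_2[G]$ acts on $\mathcal K$. Theorem 2 will follow when we show that the action is trivial.

Write $x\equiv y$ when $x,y\in\Lambda$ act in the same way, and let $x\mapsto\bar x$ be the linear map that inverts group elements. We have $1\equiv0$, as one sees by changing the crossing of a kink. We saw above that $g\equiv\lambda\bar g$.

Given $b,w\in G$, choose on any knot a thin band with parallel edges, such that $\widetilde K(t')$ lies next to $b\widetilde K(t)$ for corresponding points of the two edges. Pass the band through itself at parameters $t_1<t_2<t_1'<t_2'<t_1+1$, arranged so that $\widetilde K(t_2)$ meets $w\widetilde K(t_1)$. The four crossing changes occur at $(t_1,t_2)$, $(t_1,t_2')$, $(t_2,t_1')$ and $(t_1',t_2')$. Reading off their types gives

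$$w+bw+b\bar w+bw\bar b\equiv0 .$$

For $b=1$ this says $w\equiv\bar w$. It follows that, for all $x\in\Lambda$ and $b,w\in G$,

$$x\equiv\bar x,\qquad (1+\lambda)x\equiv0,\qquad (1+b)\,w\,(1+\bar b)\equiv0. \tag{3}$$

Put $x=1+b_1$ and $y=1+b_2$. Since $x+y=(1+b_2\bar b_1)b_1$, the last relation in (3) gives $zw\bar z\equiv0$ for each of $z=x$, $y$ and $x+y$. Therefore

$$xw\bar y\equiv yw\bar x\equiv x\bar w\bar y .$$

By linearity, $x(w+\bar w)y\equiv0$ for all $x,y$ in the augmentation ideal $\mathfrak a$.

The elements $w+\bar w$ generate, as a two-sided ideal, the kernel of $\Lambda\to\mathbb F_2[H_1(M;\mathbb Z/2)]$. This kernel contains $\mathfrak a^2$, because $H_1(M;\mathbb Z/2)$ has order at most two. So $\mathfrak a^4$ acts trivially. Finally, $\mathfrak a/\mathfrak a^2\cong H_1(M;\mathbb Z/2)$ is spanned by $1+\lambda$, and hence

$$\mathfrak a=(1+\lambda)\Lambda+\mathfrak a^2=(1+\lambda)\Lambda+\mathfrak a^4 .$$

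By (3) all of $\mathfrak a$ acts trivially, and so does $1$. This proves Theorem 2. □

Lemma 1 and Theorem 2 show that $Q(E,\mu)$ depends only on the homotopy class of $K$, which gives the following.

**PROPOSITION.** *If two knots in $M$ represent the same weight element and one has good exterior, then so does the other.*

In that case we call the weight element *good*. The core of any Dehn surgery on such a knot is a weight element with the same exterior, so it is good too. It therefore remains only to prove goodness in cases (a) and (b).

*Heegaard genus two.* Let $M=H\cup_F H'$ and $\gamma$ be as in (b). Let $\xi\in H^1(F;\mathbb Z)$ be the restriction of an epimorphism $\pi_1(H)\to\mathbb Z$ that kills $\gamma$. Put $L=\ker(H_1(F)\to H_1(H'))$. Since $\gamma$ is a weight element, $\xi(L)=\mathbb Z$.

Call a system $C$ of disjoint simple closed curves in $F$ *admissible* if $\xi$ vanishes on $H_1(F-C)$. This means that $\xi$ is dual to a combination of components of $C$. We shall move among admissible systems much as in the complex of cycles of [BBM]. To each we assign a 3-manifold bounded by a torus.

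1. Suppose that all nonseparating components of $C$ are parallel to one curve $m$. Then $m$ is dual to $\pm\xi$. Assign to $C$ the manifold $E_m$ obtained by attaching a 2-handle to $H'$ along $m$.

2. Otherwise $C$ contains a cut system, so its components bound disks in a unique handlebody $H_C$, and $\xi$ extends over $H_C$. The kernel of $\xi$ in $\pi_1(H_C)$ contains a basis element. It is unique up to conjugation and inversion, by Nielsen's theorem that $\operatorname{Out}(F_2)=GL_2(\mathbb Z)$. Assign to $C$ the exterior of a knot representing this element in $H_C\cup H'$.

In both cases, killing the peripheral subgroup leaves $\mathbb Z/\xi(L)=0$. So the knot in the second case is a weight element, and by the Proposition its choice does not affect goodness. Call $C$ good if the assigned manifold is good.

If $C\subset C'$ are admissible, then one is good exactly when the other is. The only case to check is that of $C$ of the first kind and $C'$ of the second. Cutting $H_{C'}$ along the disk bounded by $m$ then leaves a solid torus. Its core is a basis element in the kernel of $\xi$, and the exterior of this core is $E_m$.

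Any two simple closed curves dual to $\xi$ are regular fibers of homotopic maps $f_0,f_1:F\to S^1$. Consider a smooth homotopy $f_t$. Each $f_t$ has a regular value. That value stays regular for nearby $t$, and its fiber changes by an isotopy. A regular fiber of $f_t$ is admissible, and so is a union of two of them. By compactness the two curves are joined by a finite chain of isotopies and inclusions of admissible systems. Hence the goodness of $E_m$ does not depend on the curve $m$ dual to $\xi$.

We now make two choices of $m$. If $m$ bounds a disk in $H$, then $E_m$ is the exterior of a knot representing $\gamma^{\pm1}$. On the other hand, since $\xi(L)=\mathbb Z$, the handlebody $H'$ has a meridian $d$ with $\xi(d)=1$. A class with intersection number one with $d$ is represented by a simple closed curve meeting $d$ once. For such an $m$ the 2-handle cancels a 1-handle of $H'$, so $E_m$ is a solid torus and is good. This proves (b).

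*The Poincaré sphere and solvable groups.* Two consequences of (b) will do most of the work.

First let $M$ be a lens space, allowing $S^3$ and $S^1\times S^2$. Stabilize its genus one splitting, so that $\pi_1(H)$ has a basis $x,y$ with $y$ trivial in $M$. Any weight element $x^k$ is represented by the basis element $x^ky$, so it is good.

Next let $M$ be Seifert fibered over $S^2$, with three singular fibers $f_i$ of multiplicities $a_i$. A neighborhood of two of them, joined by a horizontal arc, is one side of a genus two splitting. In $\pi_1(M)$ we have $f_1^{a_1}=f_2^{a_2}$. So $f_1^{\pm1+ja_1}$ is represented by the basis element $f_1^{\pm1}f_2^{ja_2}$. Thus

$$\text{a weight element }f_i^{\,k}\text{ with }k\equiv\pm1\pmod{a_i}\text{ is good.} \tag{4}$$

Note also that an element which maps to a nontrivial rotation in the orbifold group of the base is conjugate to a power of a singular fiber.

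For $\Sigma$ the multiplicities are $2,3,5$ and the orbifold group is the icosahedral rotation group. The fiber $f$ of multiplicity $5$ has order $10$. So (4) covers every weight element except $f^{\pm2}$ and $f^{\pm3}$, up to conjugacy.

To treat these, view $\Sigma$, up to orientation, as $+1$ surgery on the right-handed trefoil, with core $f$. The curve $v$ of slope $(k+1,1)$ on the boundary of the trefoil exterior meets the filling slope $(1,1)$ in $k$ points. It therefore represents $f^{\pm k}$. A Dehn surgery on $v$ performs a Dehn twist along $v$, and changes the filling slope to

$$k\,(k+1,1)-(1,1).$$

This is $(5,1)$ for $k=2$ and $(11,2)$ for $k=3$. Both slopes are at distance one from the fiber slope $(6,1)$, so both fillings are lens spaces [Ms]. Hence the exterior of $v$ is also the exterior of a weight element of a lens space, and it is good.

Finally, suppose that $\pi_1(M)$ is solvable. By geometrization, $M$ is Seifert fibered over a spherical or Euclidean orbifold, or is a Sol manifold (see [AFW]). The existence of a weight element forces $H_1(M)$ to be cyclic. Apart from lens spaces, this leaves two possibilities.

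The first is that $M$ is Seifert fibered over $S^2$ with multiplicities $(2,2,n)$ with $n$ odd, $(2,3,3)$, $(2,3,4)$ or $(2,3,6)$. Then $\gamma$ generates the abelianized orbifold group. So it maps to a rotation whose order equals the multiplicity of its center, and that multiplicity is $2,3,4$ or $6$. Hence (4) applies.

The second is that $M$ is the torus bundle with monodromy $\phi$ of trace $3$, which is 0-surgery on the figure-eight knot. Since $1-\phi$ is invertible over $\mathbb Z$, every weight element is conjugate to the meridian or its inverse. The meridian is the core of a surgery on a knot in $S^3$, so it is good. This completes the proof of Theorem 1. □

*Remark* 1. *The Gluck twist of the $m$-twist $n$-roll spin* [L] *of any knot $K\subset S^3$ is diffeomorphic to $S^4$.* Naylor and Schwartz [NS] proved this for knots of unknotting number one. Related statements about knot surgery in $S^4$ appear in [T, Remark 1] and [A2, Corollary 2].

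For the proof, note that twisting and rolling are freely isotopic to the identity of $E$. So the exterior of the 2-knot is the exterior of a meridian of $K$ in

$$(E\times S^1)\cup(T^2\times D^2),$$

where $\partial D^2$ is glued to $s+m\mu+n\lambda$. Surgery on this meridian with the product framing restores $S^4$. The Gluck twist uses the odd framing, so it is $X(K)\cup(T^2\times D^2)$. By Lemma 1 and Theorem 2 we may replace $K$ by the unknot, at the cost of changing $m$. Twist-roll spins of the unknot are unknotted, so the Gluck twist is $S^4$.

*Remark* 2. For arbitrary weight elements we have a weaker result, which extends those of [FP] and [Sa]. *Let $M$ be a homology sphere with one good weight element $\gamma'$, for instance one of Heegaard genus two or a surgery on a knot in $S^3$. Let $\gamma$ be any weight element. Then the spin manifold $Q(M,\gamma)$ is obtained by surgering a 2-sphere in the standard $S^2\times S^2$, and*

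$$Q(M,\gamma)\,\#\,S^2\times S^2\cong S^3\times S^1\,\#\,2(S^2\times S^2).$$

To see this, frame all loops compatibly with a fixed spin structure on $M\times S^1$. Let $S(a,b)$ be the result of surgering two loops $a$ and $b$. It depends on either loop only through its class in the quotient of $\pi_1(M)\times\mathbb Z$ by the other. Computing $S(\gamma,\gamma')$ in two ways gives the displayed formula.

Killing $s\gamma'$ makes $\gamma'$ central. The image of $\pi_1(M)$ is then abelian and perfect, so the whole group dies. Hence

$$S(\gamma,s)\cong S(\gamma,s\gamma')\cong S(\gamma',s\gamma')\cong S(\gamma',s)\cong S^2\times S^2 .$$

Reversing the surgery on $s$ recovers $Q(M,\gamma)$.

*Remark* 3. We do not know whether every weight element is good. Our method reaches the pairs $(M,\gamma)$ that can be joined to the unknot in $S^3$ by homotopies of the loop and Dehn surgeries along it. We have not been able to do this for general weight elements of Brieskorn spheres with infinite fundamental group, or for all weight elements of the icosahedral space forms other than $\Sigma$.
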